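# A short construction of the Hochschild complex of a meromorphic open-string vertex algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi proved that the cochains of a meromorphic open-string vertex algebra that are composable with vertex operators form a complex. We give a short, self-contained proof in the same generality. A change of variables shows that nested compositions can be summed in stages. Both the preservation of composability and the identity $\hat\delta^2=0$ then follow from the associative law.

## 1. Introduction

**Previous results.** Huang [H2] constructed a cohomology theory for grading-restricted vertex algebras. Qi [Q2] extended its Hochschild-type complex to meromorphic open-string vertex algebras (MOSVAs, [H1]) and their bimodules. He assumes a pole-order condition and allows infinite-dimensional weight spaces. His main theorem says that the coboundary of a cochain composable with $m$ vertex operators is composable with $m-1$, and that the coboundary squares to zero. The complex is used in [HQ, Q3]. Johnson and Qi [JQ] treat vertex superalgebras.

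Qi's proof is the only one I know in this noncommutative generality. It uses the theory of opposite algebras and the analytic continuation lemmas of [Q1]. It extends associativity and left–right commutativity to vector-valued rational functions. It then proves composability separately for three kinds of coboundary term, by passing between overlapping regions of convergence. Seven further identities give $\hat\delta^2=0$.

**What is new.** The theorem is Qi's, and the contribution here is its proof. The steps just listed are replaced by a contraction principle (Lemma 2) and an algebraic characterization of composability (Proposition 5):

> An $n$-cochain $\Phi$ is composable with $m$ vertex operators if and only if every word such as $a\,\Phi(bc,d)\,ef$, with at most $n+m$ inputs, has a rational sum whose pole orders are bounded pairwise.

A word in a coboundary term of $\Phi$ is again a word in $\Phi$, and this gives the theorem. We use no opposite algebras and no continuation between regions. The only convergence we have to prove is that of geometric series. No result of [Q1] or [Q2] is assumed.

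**Sources of ideas.** Indexing expansions by trees goes back to Borcherds [Bo]; see also [S, M]. Replacing convergence by formal expansion is the method of [FHL], and is suggested for cohomology in the introduction of [H2]. The last step follows the Hochschild complex of an operad with multiplication [GV]. Lemma 3 is a bimodule version of [Q1, Theorem 3.4], and its proof uses the same substitution.

## 2. Definitions and the theorem

### The axioms

Let $V$ be a MOSVA and $W$ a $V$-bimodule, both satisfying the pole-order condition of [Q2]. Form the square-zero extension $A=V\oplus W=\bigoplus_{k\in\mathbb C}A_k$, with $D=D_V\oplus D_W$ and
$$Y(v+w,x)(\tilde v+\tilde w)=Y_V(v,x)\tilde v+Y_W^L(v,x)\tilde w+Y_W^R(w,x)\tilde v .$$
Let $A'=\bigoplus_k A_k^*$. We use the axioms in the following form.

**(A1)** The real parts of the weights are bounded below. The vacuum $\mathbf 1$ has weight $0$, and $D$ has weight $1$. For homogeneous $a,b$, the coefficient of $x^j$ in $Y(a,x)b$ has weight $\operatorname{wt}a+\operatorname{wt}b+j$.

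**(A2)** We have $Y(\mathbf 1,x)=\mathrm{id}$, $\;Y(a,x)\mathbf 1=e^{xD}a$, and $\partial_xY(a,x)=Y(Da,x)=[D,Y(a,x)]$.

**(A3)** For $a'\in A'$ and $a,b,c\in A$, the series
$$\langle a',Y(a,z_1)Y(b,z_2)c\rangle,\qquad \langle a',Y(Y(a,z_1-z_2)b,z_2)c\rangle$$
are the Laurent expansions of one function $f\in\mathbb C[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}]$ in $|z_1|>|z_2|>0$ and $|z_2|>|z_1-z_2|>0$, respectively. The order of the pole of $f$ at $z_1=0$ has a bound depending only on $a$ and $c$. We write $p(a,c)\ge0$ for the least such bound.

For $(a,b,c)$ of type $(V,V,V)$, $(V,V,W)$, $(W,V,V)$ or $(V,W,V)$, (A3) is one of the four associativity axioms together with its pole-order condition. If two entries lie in $W$, both series vanish.

Put $L(u,y)w=Y(u,y)w$ and $R(u,y)w=e^{yD}Y(w,-y)u$. These are Qi's $Y_W^L$ and $Y_W^{s(R)}$.

### Operations and cochains

Let $\mathcal O_n=\mathbb C[z_1,\dots,z_n][(z_i-z_j)^{-1}:i<j]$. For $a=(a_1,\dots,a_n)$, let $D_ia$ be the tuple with $a_i$ replaced by $Da_i$.

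An *$n$-ary operation* ($n\ge0$) is a multilinear map $F:A^n\to\prod_k(A_k\otimes\mathcal O_n)$, written $F(a;z)=\sum_kF_k(a;z)$, with two properties:

**(O1)** For homogeneous inputs, $F_k(a;z)$ is homogeneous in $z$ of degree $k-\sum_i\operatorname{wt}a_i$.

**(O2)** $\partial_{z_i}F(a)=F(D_ia)$ and $DF(a)=\sum_iF(D_ia)$.

These are the $\mathbf d$-conjugation and $D$-derivative properties. Call $F$ *bounded* if there is a function $q:A\times A\to\mathbb N$ such that $P^q_aF_k(a;z)$ is a polynomial for all $a$ and $k$, where
$$P^q_a=\prod_{i<j}(z_i-z_j)^{q(a_i,a_j)}.$$

For $n\ge1$, the space $\hat C^n_0$ consists of the operations $\Phi$ that take values in $W$, vanish when an input lies in $W$, and have for each $a$ a common denominator for all the $\Phi_k(a)$. By (O1), the corresponding numerator lies in $W[[z_1,\dots,z_n]]$. So these are Qi's cochains, extended by zero from $V$ to $A$.

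The space $\hat C^0=\{w\in W_0:Dw=0\}$ consists of the nullary operations with values in $W$.

### Composability and the coboundary

Let $\Phi\in\hat C^n_0$. For $0\le l\le h$, $\alpha_1,\dots,\alpha_n\ge1$ and $u_s,v_{is}\in V$, consider
$$L(u_1,y_1)\cdots L(u_l,y_l)\,R(u_{l+1},y_{l+1})\cdots R(u_h,y_h)\,\Phi(X_1,\dots,X_n;\zeta_1,\dots,\zeta_n),\tag{1}$$
where $X_i=Y(v_{i1},x_{i1})\cdots Y(v_{i\alpha_i},x_{i\alpha_i})\mathbf 1$. This is a Laurent series in the $x$'s and $y$'s with coefficients rational in $\zeta$. It has $N=h+\sum_i\alpha_i$ inputs. The *position* of $u_s$ is $y_s$, and that of $v_{is}$ is $\zeta_i+x_{is}$.

The cochain $\Phi$ is *composable with $m\ge1$ vertex operators* if the following holds whenever $N=n+m$. Paired with any $w'\in W'$, the series (1) converges absolutely on the region
$$\begin{gathered}|y_1|>\dots>|y_h|>|\zeta_i|+|x_{i1}|,\qquad |x_{i1}|>\dots>|x_{i\alpha_i}|,\\ |x_{is}|+|x_{jt}|<|\zeta_i-\zeta_j|\quad(i\ne j)\end{gathered}\tag{2}$$
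to an element of $\mathcal O_N$ evaluated at the positions. Moreover, the order of the pole where two positions meet is bounded in terms of the two corresponding inputs alone.

These cochains form the space $\hat C^n_m$. Put $\hat C^n_\infty=\bigcap_m\hat C^n_m$.

For $\Phi\in\hat C^n_m$ with $m\geq 1$, or $\Phi\in\hat C^0$, define $d_i\Phi(v_1,\dots,v_{n+1};z_1,\dots,z_{n+1})$ to be the rational function given by the series
$$\begin{aligned}
&L(v_1,z_1)\,\Phi(v_2,\dots,v_{n+1};z_2,\dots,z_{n+1}) &&(i=0),\\
&\Phi(\dots,Y(v_i,z_i-\zeta)Y(v_{i+1},z_{i+1}-\zeta)\mathbf 1,\dots;\ \dots,z_{i-1},\zeta,z_{i+2},\dots)&&(1\le i\le n),\\
&R(v_{n+1},z_{n+1})\,\Phi(v_1,\dots,v_n;z_1,\dots,z_n)&&(i=n+1).
\end{aligned}$$
These are the series (1) with $N=n+1$, with $x_{j1}$ set to $0$ whenever $\alpha_j=1$. The coboundary is $\hat\delta=\sum_{i=0}^{n+1}(-1)^id_i$.

**Theorem (Qi).** *We have $\hat\delta\hat C^0\subseteq\hat C^1_\infty$, and $\hat\delta\hat C^n_m\subseteq\hat C^{n+1}_{m-1}$ for $m,n\ge1$. For every $m\ge1$, the sequences*
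$$\hat C^0\to\hat C^1_m\to\hat C^2_{m-1}\to\dots\to\hat C^{m+1}_0,\qquad \hat C^0\to\hat C^1_\infty\to\hat C^2_\infty\to\cdots$$
*are cochain complexes.*

**Remark on the printed definition.** We allow $h=0$ and poles between any two positions, as [Q2] does when it applies its definition. That definition also prints $|x_{is}-x_{jt}|$ in the last inequality of (2). We use $|x_{is}|+|x_{jt}|$, as [Q2] does in verifying its examples and in spelling out the case $m=1$.

This is forced if convergence is to be absolute term by term. For the Heisenberg algebra with $W=V$, the coboundary of $v\mapsto e^{zD}v$ has a matrix element $(z_1-z_2)^{-2}$. The Taylor series of $(\zeta_1-\zeta_2+x_1-x_2)^{-2}$ converges absolutely only for $|x_1|+|x_2|<|\zeta_1-\zeta_2|$. If the powers of $x_{is}-x_{jt}$ are not multiplied out, the expansions in Section 5 converge on the larger region too.

## 3. Summing trees

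A *tree* $T$ is a nested expression built from operations, in which inputs $a_1,\dots,a_N$ appear once each and in this order. The occurrences of operations are its *vertices*, and their argument places are its *slots*. Each slot is *occupied* by an input or by another vertex, and *contains* everything nested inside it.

Give each slot $e$ a variable $x_e$. The *position* $z_j$ of $a_j$ is the sum of the $x_e$ over the slots containing $a_j$. For example, the positions in
$$F\big(a_1,\,G(a_2,a_3;x_3,x_4);\,x_1,x_2\big)$$
are $x_1$, $x_2+x_3$ and $x_2+x_4$.

**The ring.** Let $\mathcal O_T$ be the polynomial ring in the $x_e$, with $x_e-x_f$ inverted whenever $e\ne f$ are slots of the same vertex. For a vertex $\nu$, let $\deg_\nu$ be the degree in all the variables of the subexpression headed by $\nu$. For the outermost vertex this is the total degree. These degrees make $\mathcal O_T$ a multigraded ring.

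Let $\widehat{\mathcal O}_T$ be the ring of formal sums of homogeneous elements, one in each multidegree, in which every $\deg_\nu$ is bounded below and only finitely many total degrees occur.

**The series.** Choose a weight $k_\nu$ for each vertex, and replace the operation at $\nu$ by its component of weight $k_\nu$. By multilinearity, the expression evaluates to an element of $A\otimes\mathcal O_T$. For homogeneous inputs, (O1) shows that this element has
$$\deg_\nu=k_\nu-\sum_{a_j\text{ inside }\nu}\operatorname{wt}a_j.$$
Let $S_T(a)$ be the formal sum over all choices of weights. By (A1), $\langle a',S_T(a)\rangle\in\widehat{\mathcal O}_T$ for every $a'\in A'$. Repeated use of (O2) gives
$$\partial_{x_e}S_T(a)=\sum_{a_j\text{ in }e}S_T(D_ja),\qquad DS_T(a)=\sum_jS_T(D_ja).\tag{3}$$

**The expansion.** For $i\ne j$, take the innermost vertex containing both $a_i$ and $a_j$, and let $e,f$ be its slots containing them. Then $z_i-z_j=(x_e-x_f)(1+\varepsilon)$, where $\varepsilon$ is a sum of terms $\pm x_g/(x_e-x_f)$ with $g$ strictly inside $e$ or $f$. Each such term has total degree $0$, no negative degree, and some positive degree. So the geometric series inverts $z_i-z_j$ in $\widehat{\mathcal O}_T$.

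Substituting the positions therefore defines a ring homomorphism $\iota_T:\mathcal O_N\to\widehat{\mathcal O}_T$. It is injective because the positions are linearly independent. By the chain rule,
$$\partial_{x_e}\,\iota_T=\sum_{a_j\text{ in }e}\iota_T\,\partial_{z_j}.\tag{4}$$

**Definition.** The tree $T$ *sums to* an operation $H$ if $S_T(a)=\iota_TH(a)$ for all $a$.

Such an identity can be read coefficientwise or after pairing with every $a'\in A'$. The two readings agree because $A'$ separates points. A tree has at most one sum, and it may have none.

To *pin* a tree is to set at most one variable at each vertex equal to zero. No inverted element of $\mathcal O_T$ becomes zero, so this can be done term by term in $\widehat{\mathcal O}_T$.

**Lemma 1 (pinning).** *Fix a pinning of $T$.*

*(a) If $H$ is an operation and $S_T=\iota_TH$ after pinning, then $T$ sums to $H$.*

*(b) Suppose that no slot occupied by an input is pinned. Suppose also that, for some $q$, each pinned series $P_a^q\langle a',S_T(a)\rangle$ is a polynomial in the positions. Then $T$ has a bounded sum.*

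*Proof.* (a) Fix $a'$ and put $U(a)=\langle a',S_T(a)-\iota_TH(a)\rangle$. By (3), (4) and (O2), the span of the $U(a)$ is stable under every $\partial_{x_e}$. Hence all derivatives of $U(a)$ vanish after pinning. Each homogeneous component of $U(a)$ is then a rational function whose Taylor series in the pinned variables is zero. So $U(a)=0$.

(b) Work with pinned series. The positions are still independent, so $\iota_T$ is still injective. For homogeneous $a$, every pairing of the weight-$k$ component of $P^q_aS_T(a)$ is a homogeneous polynomial in $z$ of one fixed degree. Such polynomials form a finite-dimensional space, so this component lies in $A_k\otimes\mathbb C[z]$.

Thus $S_T=\iota_TH$ for a unique multilinear map $H:A^N\to\prod_k(A_k\otimes\mathcal O_N)$. It satisfies (O1) and the bound $q$. It also satisfies (O2), by (3) and (4) with $e$ the slot occupied by $a_j$. Now apply (a). ∎

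**Lemma 2 (contraction).** *Suppose that a vertex $G$ of $T$ occupies a slot $e$ of a vertex $F$, and that the two-vertex tree $F(\dots,G(\dots),\dots)$ sums to $K$. Let $T'$ be obtained from $T$ by replacing these two vertices with $K$. Then $T$ sums to $H$ if and only if $T'$ does.*

*Proof.* The slots of $T'$ are those of $T$ other than $e$. Substitute
$$x_f\mapsto x_e+x_f\qquad\text{for each slot $f$ of $G$,}$$
and fix the other variables. Each inverted difference in $\mathcal O_{T'}$ is either unchanged or becomes $\pm(x_e-x_g+x_f)$, where $g\neq e$ is a slot of $F$. The latter is a unit of $\widehat{\mathcal O}_T$. So the substitution defines an injective ring homomorphism $\rho:\mathcal O_{T'}\to\widehat{\mathcal O}_T$. It preserves all the degrees of $T'$, once $\deg_K$ is identified with $\deg_F$.

Let $B\supseteq\widehat{\mathcal O}_T$ be the ring defined like $\widehat{\mathcal O}_T$, except that the lower bound on $\deg_G$ may depend on the other degrees. Applied term by term, $\rho$ extends to a ring homomorphism $\widehat{\mathcal O}_{T'}\to B$. It remains injective because it preserves the degrees of $T'$. We claim that
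$$\rho\,\iota_{T'}=\iota_T,\qquad \rho\,S_{T'}=S_T .$$

The first identity holds because both sides are ring homomorphisms and agree on each $z_j$.

For the second, fix the weights at all vertices of $T'$, with weight $k$ at $K$. The arguments of $K$ are then finite sums, and the surrounding expression is a linear map applied to the value of $K_k$. Neither involves the variables moved by $\rho$. So the claim follows from
$$\rho K_k=\sum_jF_k(\dots,G_j(\dots),\dots),$$
which is the hypothesis.

Hence $S_T-\iota_TH=\rho(S_{T'}-\iota_{T'}H)$, and the lemma follows from the injectivity of $\rho$. ∎

## 4. The associative law

**Lemma 3.** *For $a_1,\dots,a_N,c\in A$,*
$$\prod_iz_i^{p(a_i,c)}\prod_{i<j}(z_i-z_j)^{p(a_i,a_j)}\;Y(a_1,z_1)\cdots Y(a_N,z_N)c\ \in\ A[[z_1,\dots,z_N]].\tag{5}$$

*Proof.* In (A3), write $z_1^{p(a,c)}f=g(z_1-z_2,z_2)$, where $g$ is a Laurent polynomial. Expanding powers of $x+y$ in nonnegative powers of $y$, we obtain weak associativity:
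$$(x+y)^{p(a,c)}\,Y(a,x+y)Y(b,y)c=(x+y)^{p(a,c)}\,Y(Y(a,x)b,y)c.\tag{6}$$
Indeed, both sides pair with $a'$ to give $g(x,y)$. The exponent does not depend on $b$.

Taking $b=\mathbf 1$ in (A3) proves the case $N=1$. In particular, the series in (5) never has negative powers of $z_N$.

For $N>1$, substitute $z_N=y$ and $z_i=x_i+y$ for $i<N$. This substitution is invertible on series with no negative powers of the last variable, and both it and its inverse preserve power series. So it suffices to show that the result has no negative powers of the $x_i$. Applying (6) $N-1$ times, from right to left, turns the result into
$$y^{p(a_N,c)}\prod_{i<N}(x_i+y)^{p(a_i,c)}\;Y(Z,y)c,$$
where
$$Z=\prod_{i<N}x_i^{p(a_i,a_N)}\prod_{i<j<N}(x_i-x_j)^{p(a_i,a_j)}\;Y(a_1,x_1)\cdots Y(a_{N-1},x_{N-1})a_N .$$
By induction, $Z$ is a power series. ∎

By (A1) and (A2), the formulas
$$I(a;z)=e^{zD}a,\qquad \mu(a,b;z_1,z_2)=e^{z_2D}Y(a,z_1-z_2)b$$
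define operations. All the vertex operators in (1) come from these two:
$$Y(a,x)b=\mu(a,b;x,0),\qquad R(u,y)w=\mu(w,u;0,y),\qquad Y(a,x)\mathbf 1=I(a;x).\tag{7}$$

For any operation $F$, the tree $F(\dots,I(a_i),\dots)$ sums to $F$, as one sees by pinning the variable of $I$. By Lemma 2, deleting a vertex $I$ that occupies a slot affects neither the existence nor the value of a sum.

**Lemma 4.** *For $N\ge2$, the tree $\mu(a_1,\mu(a_2,\dots,\mu(a_{N-1},a_N)\dots))$ has a bounded sum $\mu_N$. The tree $\mu(\mu(a,b),c)$ also sums to $\mu_3$.*

*Proof.* For $c=\mathbf 1$, the second series in (A3) is $\langle a',\mu(a,b;z_1,z_2)\rangle\in\mathcal O_2$. Hence $p(a,\mathbf 1)=0$.

Replace $a_N$ by $I(a_N)$ and pin the second slot of each $\mu$. By (7), the series becomes $Y(a_1,z_1)\cdots Y(a_N,z_N)\mathbf 1$. Lemmas 3 and 1(b) now give the first assertion.

Next, pin the second slots in $\mu(a,\mu(b,c))$ and in $\mu(\mu(a,b),c)$. This gives the two series of (A3), and the two maps $\iota_T$ become the two expansions there. The first tree sums to $\mu_3$, so $f=\langle a',\mu_3(a,b,c;z_1,z_2,0)\rangle$. By (A3) and Lemma 1(a), the second tree sums to $\mu_3$ too. ∎

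**Words.** By Lemmas 2 and 4, a subexpression $\mu(E_1,\mu(E_2,E_3))$ of any tree can be replaced by $\mu(\mu(E_1,E_2),E_3)$ without affecting the existence or the value of the sum, since both contract to $\mu_3(E_1,E_2,E_3)$. Any two bracketings of a product are connected by such moves. We may therefore write $\mu$ as juxtaposition and omit its brackets.

A *word in $\Phi$* is a tree with one vertex $\Phi$ and all other vertices $\mu$, taken up to rebracketing. For example, $a_1\Phi(a_2a_3,a_4)a_5a_6$ is a word with six inputs. The existence and the value of its sum depend only on the word.

If $\Phi$ is a cochain, the series of a word in $\Phi$ takes values in $W$ and vanishes when an input lies in $W$, because $W$ is a square-zero ideal of $A$. So a bounded sum of such a word, with $N\ge1$ inputs, lies in $\hat C^N_0$.

## 5. Composability in terms of words

**Proposition 5.** *Let $m,n\ge1$ and $\Phi\in\hat C^n_0$. Then $\Phi\in\hat C^n_m$ if and only if every word in $\Phi$ with at most $n+m$ inputs has a bounded sum. In that case the series (1) converge to these sums.*

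*Proof.* Putting a factor $L(\mathbf 1,y)=\mathrm{id}$ in front of (1), with $|y|$ large, shows that the condition for $N+1$ inputs implies the condition for $N$. So we may replace $N=n+m$ by $N\le n+m$ in the definition of composability.

By (7), the series (1) is the pinned series of a tree $T$ with the same positions. No slot occupied by an input is pinned. Deleting the vertices $I$ from $T$ leaves a bracketing of the word
$$u_1\cdots u_l\ \Phi(v_{11}\cdots v_{1\alpha_1},\ \dots,\ v_{n1}\cdots v_{n\alpha_n})\ u_h\cdots u_{l+1}.$$
Every word in $\Phi$ arises in this way.

For $f\in\mathcal O_N$, the pinned series $\iota_Tf$ is a polynomial times a finite product of geometric series of four kinds:

| Function | Expanded in powers of |
|---|---|
| $(y_s-y_t)^{-1}$, $s<t$ | $y_t/y_s$ |
| $(y_s-\zeta_i-x_{it})^{-1}$ | $(\zeta_i+x_{it})/y_s$ |
| $(x_{is}-x_{it})^{-1}$, $s<t$ | $x_{it}/x_{is}$ |
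| $(\zeta_i-\zeta_j+x_{is}-x_{jt})^{-1}$, $i\ne j$ | $(x_{is}-x_{jt})/(\zeta_i-\zeta_j)$ |

Each converges absolutely on (2), even with the numerators multiplied out. Hence $\iota_Tf$ converges absolutely to $f$ on (2).

No other Laurent series does so. Indeed, for fixed distinct $\zeta_i$, the region (2) contains a product of circles centred at $0$ in the $x$'s and $y$'s. The coefficients of an absolutely convergent Laurent series are determined by the Fourier coefficients of its sum on that torus.

So (1), paired with $w'$, converges absolutely to $f$ on (2) if and only if it equals the pinned series $\iota_Tf$. Composability therefore says that, for each such $T$, there is a $q$ for which every pinned series $P_a^q\langle w',S_T(a)\rangle$ is a polynomial in the positions. This clearly holds if $T$ has a bounded sum. The converse is Lemma 1(b). ∎

**Lemma 6.** *Every word in an element $w\in\hat C^0$ has a bounded sum.*

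*Proof.* The word $w$ sums to itself. In the word $a_1\cdots a_l\,w\,a_{l+1}\cdots a_N$ with $N\ge1$, regard $w$ as one more input. By Lemma 4, the series is the expansion of
$$\mu_{N+1}(a_1,\dots,a_l,w,a_{l+1},\dots,a_N).$$
Since $Dw=0$, property (O2) shows that this function is independent of the position of $w$. Since also $\operatorname{wt}w=0$, it is a bounded $N$-ary operation. ∎

## 6. Proof of the theorem

Let $\Phi\in\hat C^n_m$ with $m,n\ge1$, or let $\Phi\in\hat C^0$ with $n=0$ and $m=\infty$. By Proposition 5 or Lemma 6, every word in $\Phi$ with at most $n+m$ inputs has a bounded sum. In particular, by Proposition 5 (or directly by (7) if $n=0$), the terms $d_0\Phi$, $d_i\Phi$ and $d_{n+1}\Phi$ are the sums of the two-vertex trees
$$a_1\Phi(a_2,\dots,a_{n+1}),\qquad\Phi(a_1,\dots,a_ia_{i+1},\dots,a_{n+1}),\qquad\Phi(a_1,\dots,a_n)a_{n+1}.\tag{8}$$
They therefore lie in $\hat C^{n+1}_0$.

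**Composability.** Take a word in $d_i\Phi$, where $0\le i\le n+1$, with at most $(n+1)+(m-1)=n+m$ inputs. Replace the vertex $d_i\Phi$ by its tree in (8). The result is a word in $\Phi$ with the same inputs, so it has a bounded sum. By Lemma 2, the original word has the same sum. Hence $d_i\Phi\in\hat C^{n+1}_{m-1}$, by Proposition 5 if $m\geq 2$ and by the previous paragraph if $m=1$. The same then holds for $\hat\delta\Phi$.

**The square of the coboundary.** Suppose $m\ge2$. The same replacement shows that $d_jd_i\Phi$ is the sum of a word in $\Phi$ with $n+2$ inputs. We identify this word exactly as for an associative algebra.

Number the gaps before, between and after the inputs of a word by $0,1,\dots,N$. The two parentheses and the commas of $\Phi$ fill $n+1$ distinct gaps. If $n=0$, the symbol $\Phi$ itself fills one gap. A word is determined by the gaps it leaves free.

The word for $d_i\Phi$ leaves only gap $i$ free. The word for $d_jd_i\Phi$ leaves free gap $j$ and the $i$-th of the remaining gaps, counted from $0$. For $i<j$, the words for $d_jd_i\Phi$ and $d_id_{j-1}\Phi$ thus both leave exactly the gaps $i$ and $j$ free. They are the same word, so
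$$d_jd_i\Phi=d_id_{j-1}\Phi\qquad(0\le i<j\le n+2).$$
Consequently the terms of $\hat\delta^2\Phi=\sum_{i,j}(-1)^{i+j}d_jd_i\Phi$ cancel in pairs.

This proves the assertions for $\hat C^0$ and for finite $m$. Intersecting over $m$ gives those for $\hat C^n_\infty$. ∎
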